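\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}\,}
\def\ep{\epsilon}
\def\cM{\mathcal{M}}
\def\Sb{\overline{\Sigma}}
\def\Db{\overline{\Delta}}
\begin{document}
\title{An untuned left-right intermediate scale with parity and R-parity
in supersymmetric $\mathbf{SO(10)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-right stage $G_{2213}$ broken by $B-L=2$ triplets is compatible with
one-loop unification in supersymmetric $SO(10)$ only if further Higgs
multiplets survive to the scale $M_R$. The renormalizable constructions known
to us keep these multiplets light by cancellations among GUT-scale parameters.
We first show that the $SO(10)\times S_4$ spectrum proposed for $g_L=g_R$ does
not unify once its doubly charged fields are given their actual masses, and
that just two spectra with the same beta functions avoid this problem. We then
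derive one of them from a renormalizable superpotential that contains every
term allowed by a weakly broken $U(1)\times Z_8\times Z_4$ symmetry. For
generic couplings there is a supersymmetric vacuum in which R-parity is
automatic, parity breaks spontaneously at $M_R$, and every additional charged
state has a mass of order $M_R$ or $M_U$. No cancellation is needed for the
intermediate spectrum, and the only mass that is tuned is that of the MSSM
Higgs doublets. The one-loop unification conditions, with all thresholds, are
independent of $M_R$ up to terms of order $M_R/M_U$. Two-loop gauge effects
shift the prediction for $\alpha_s(M_Z)$ by less than $10^{-3}$ at
$M_R=10^{11}$, $10^{13}$ and $10^{15}$ GeV. The measured fermion masses and
mixings, including $\theta_{13}$, can be reproduced in closed form.
\end{abstract}
\maketitle

\section{I. Introduction}

Three properties make supersymmetric $SO(10)$ \cite{so10} a natural setting for
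the see-saw mechanism. Right-handed neutrinos belong to the same ${\bf 16}$ as
the charged fermions. The gauge group contains D-parity, which exchanges left
and right \cite{cmp}. Finally, R-parity survives as a gauge symmetry if $B-L$
is broken by ${\bf 126}\oplus\overline{\bf 126}$. Neutrino masses point to a
breaking scale $M_R$ well below $M_U\simeq2\times10^{16}$ GeV, which suggests
an intermediate symmetry
$G_{2213}=SU(2)_L\times SU(2)_R\times U(1)_{B-L}\times SU(3)_C$. In the minimal
model, however, such a stage destroys the unification of couplings \cite{bmsv}.

Suitable additional multiplets at $M_R$ restore unification for any value of
that scale, which is then said to slide \cite{bst,mrv,majee,drhm}. Arbel\'aez
{\it et al.} \cite{afhr} listed thousands of such spectra, but did not check
that the required fields can remain light in an $SO(10)$ theory. Two explicit
constructions with the ${\bf 126}$ are closest to the present work. Sato
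\cite{sato} obtained a sliding spectrum with D-parity broken at $M_U$, by tuning
the mass matrix of each light multiplet. Parida \cite{parida} kept $g_L=g_R$
and arranged six bi-doublets and three colour octets in multiplets of $S_4$.
He reported unification for $5\times10^9\ {\rm GeV}\le M_R\le10^{15}$ GeV,
with five couplings tuned to a precision $M_R/M_U$. Untuned models exist in
other settings. Those with an anomalous $U(1)$ \cite{maekawa} break $B-L$ with
spinors and rely on non-renormalizable operators, and those of Ref.~\cite{cz}
have no intermediate gauge symmetry.

In this paper we show that the vacuum of Ref.~\cite{parida} does not have the
spectrum on which its unification rests. We then construct a model that does
have a sliding scale with parity and automatic R-parity, and in which the
intermediate spectrum needs no tuning at all. To our knowledge this is the first
renormalizable model with the ${\bf 126}$ in which a sliding left-right spectrum
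is obtained for generic couplings, with or without parity.

The individual tools are known. We use an adjoint vacuum expectation value (VEV)
along $B-L$ \cite{dw}, the antisymmetric coupling of three adjoints \cite{bb},
a sliding singlet \cite{witten}, holomorphic zeros \cite{lns}, a parity-odd
singlet \cite{cmp}, and $SU(2)_R$ triplets with $B-L=0$ \cite{sato,abs}. The new
element is a superpotential in which they produce exactly the multiplicities
that unification requires.

Sec.~II describes the obstacles, and Sec.~III states the result and its
consequences for the gauge couplings. The model and its GUT-scale vacuum are
given in Sec.~IV, and the spectrum is derived in Sec.~V. Fermion masses are
treated in Sec.~VI. Sec.~VII summarizes the results and their limitations.

\section{II. Obstacles to a Parity Conserving Intermediate Scale}

We consider the chain
\begin{equation}
SO(10)\ \xrightarrow{\ M_U\ }\ G_{2213}\times P\ \xrightarrow{\ M_R\ }\ G_{213},
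\end{equation}
with the MSSM below $M_R$. The second step requires the triplets
\begin{equation}
\Delta_L(3,1,-2,1),\ \Delta_R(1,3,2,1)\subset{\bf126},\qquad
\Db_L(3,1,2,1),\ \Db_R(1,3,-2,1)\subset\overline{\bf126}.
\label{triplets}
\end{equation}
The MSSM beta function coefficients are $(a_Y,a_{2L},a_{3C})=(33/5,1,-3)$.
Above $M_R$ we denote them by primes, with
$a'_Y=\frac35a'_{2R}+\frac25a'_{BL}$. The scale $M_R$ slides at fixed $M_U$ when
$a'_i-a_i$ has a common value $\Delta a$ \cite{bst,afhr}. For $a'_{2L}=a'_{2R}$
this means
\begin{equation}
\Delta a=a'_{BL}-15,\qquad a'_{2L}=1+\Delta a,\qquad a'_{3C}=-3+\Delta a .
\end{equation}
Three families and the fields (\ref{triplets}) already give $a'_{BL}=24$. Hence
$\Delta a\ge9$, and the smallest value allows the widest perturbative range of
$M_R$.

For $\Delta a=9$ all other light fields must have $B-L=0$, with total indices
$T_{2L}=T_{2R}=6$ and $T_{3C}=9$. In a representation of $SO(10)$, a state with
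$B-L=0$ has zero colour triality and integer $j_L+j_R$. The colour index can
then be supplied only by three octets $O(1,1,0,8)$. At least one bi-doublet
$\phi(2,2,0,1)$ is needed, so the only other charged fields that fit are pairs
$\Omega_L(3,1,0,1)\oplus\Omega_R(1,3,0,1)$, with $n_\phi+2n_\Omega=6$. Up to
singlets there are exactly three spectra,
\begin{equation}
(n_\phi,n_\Omega,n_O)=(6,0,3),\quad(4,1,3),\quad(2,2,3).
\label{three}
\end{equation}
Ref.~\cite{parida} uses the first.

The first spectrum cannot have a single threshold at $M_R$. Without $\Omega_R$,
the renormalizable Higgs superpotential of the intermediate theory contains the
right-handed triplets only as $m\,\Db_R\Delta_R$, where $m$ may depend on
singlets. The F-term of the neutral component sets $m=0$. But $m$ is also the
mass of the doubly charged components, which therefore arises only at order
$M_R^2/M_U$. This mechanism is known \cite{sato,light}, and it applies to
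Ref.~\cite{parida} directly. There the combination
$m_\Sigma+\lambda_1v_\Phi/(10\sqrt2)$ is set to zero by an F-term in Sec.~IV and
is identified with $M_R$ in Sec.~V.B. The same combination is the mass of
$\Delta_L$, so that field also lies at $M_R^2/M_U$.

Let $t=\ln(M_U/M_R)$. The doubly charged pair contributes $(24/5,0,0)$ to the
beta functions, and $\Delta_L\oplus\Db_L$ contributes $(18/5,4,0)$. With the
corrected masses, the shift of $2\pi/\alpha_i$ relative to the MSSM is
\begin{equation}
\left(\tfrac{87}{5},\,13,\,9\right)t\qquad\hbox{instead of}\qquad(9,9,9)\,t .
\end{equation}
At $M_R=10^{13}$ GeV, $\alpha_Y^{-1}$ and $\alpha_{2L}^{-1}$ miss
$\alpha_{3C}^{-1}$ by about $10$ and $5$.

Retuning the other masses does not recover the range. Let $h$ be the sum of
$\ln(M_U/m)$ over the five additional doublet pairs. The two electroweak shifts
are $\frac{72}5t+\frac35h$ and $8t+h$. They agree only for $h=16t$, when both
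equal $24t$. At the MSSM value of $M_U$, the coupling then has a Landau pole
below $M_U$ unless $M_R>3\times10^{13}$ GeV.

\section{III. Unification with Left-Right Symmetry and Light $B-L=0$ Triplets}

We realize the third spectrum in Eq.~(\ref{three}). The superpotential, defined
in Sec.~IV, has the form
\begin{equation}
W=W_0+\ep\,W_1+\ep^2\,W_2 .
\label{W}
\end{equation}
Each $W_n$ is the general renormalizable superpotential with a given symmetry,
with masses of order $M_U$ and couplings of order one. We call the couplings
generic if they avoid the zeros of finitely many algebraic functions, which
appear in the derivation. Generic couplings form an open dense set.

The main result, proved in Secs.~IV and V, is the following. {\it For generic
couplings and all sufficiently small $\ep$, $W$ has a supersymmetric vacuum with
three properties.}
\begin{enumerate}
\item[(i)] {\it The VEVs of order $M_U$ leave $G_{2213}\times P$ unbroken. VEVs
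of order $M_R=\ep M_U$ break it to $G_{213}$, and matter parity is preserved.}
\item[(ii)] {\it The charged chiral fields without masses of order $M_U$ are three
families, the triplets (\ref{triplets}), two bi-doublets, two pairs
$\Omega_L\oplus\Omega_R$ and three octets.}
\item[(iii)] {\it Apart from the families, every state among these that is charged
under $G_{213}$ has a mass $c\,\ep M_U[1+O(\ep)]$, where $c\ne0$ does not depend
on $\ep$.}
\end{enumerate}
One pair of weak doublets is then made light by the usual adjustment
(Sec.~VI.A). The states that remain at $M_R$ are listed in Table~\ref{tab1}.

\begin{table}[h]
\caption{Charged supermultiplets with masses of order $M_R$, and their
contributions to the beta functions.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Multiplet & $b_Y$ & $b_{2L}$ & $b_{3C}$\\ \hline
$W_R^\pm$ with the absorbed chiral fields & $-12/5$ & 0 & 0\\
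doubly charged pair & $24/5$ & 0 & 0\\
two singly charged pairs & $12/5$ & 0 & 0\\
$\Delta_L\oplus\Db_L$ & $18/5$ & 4 & 0\\
two $\Omega_L$ & 0 & 4 & 0\\
one pair of weak doublets & $3/5$ & 1 & 0\\
three octets & 0 & 0 & 9\\ \hline
Sum & 9 & 9 & 9\\
\end{tabular}
\end{ruledtabular}
\end{table}

Summing over all massive multiplets $j$, the one-loop couplings below $M_R$ are
\begin{align}
\frac{2\pi}{\alpha_i(\mu)}
&=\frac{2\pi}{\alpha_G}+a_i\ln\frac{M_U}{\mu}+\sum_j b_i^{(j)}\ln\frac{M_U}{m_j}
\nonumber\\
&=\frac{2\pi}{\alpha_G}+a_i\ln\frac{M_U}{\mu}+9\ln\frac1\ep+\delta_i+O(\ep).
\label{oneloop}
\end{align}
The constants $\delta_i$ are ordinary threshold corrections, logarithmic in the
couplings and independent of $\ep$. Thus $M_R$ drops out of both unification
conditions. For $\delta_i=0$, taking the MSSM value $24.3$ as input,
\begin{equation}
\alpha_G^{-1}=24.3-\frac{9}{2\pi}\ln\frac{M_U}{M_R}.
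\end{equation}
This equals $2.5$ at $M_R=5\times10^9$ GeV. The one-loop range sought in
Ref.~\cite{parida} is therefore attained, although its lowest part is close to
the Landau pole \cite{majee} and is not quantitatively reliable.

Property (iii) also controls higher orders, because it fixes the masses in terms
of GUT-scale parameters. We use the exact relation of Ref.~\cite{exact}. In the
NSVZ scheme, with the fields normalized at the cutoff, the quantity
\begin{equation}
\frac{2\pi}{\alpha_i(\mu)}+T_i(G)\ln\alpha_i(\mu)+\sum_{f\in{\rm MSSM}}T_i(f)\ln Z_f(\mu)
\end{equation}
equals the first line of Eq.~(\ref{oneloop}), up to a constant independent of
$i$. Here the $m_j$ are tree-level masses, with the gauge coupling omitted from
the vector masses. At fixed superpotential couplings, $M_R$ therefore enters the
unification conditions only through the wave-function factors $Z_f$ of the MSSM
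fields, apart from terms of order $\ep$.

The prediction for $\alpha_s$ follows from
$5\alpha_Y^{-1}-12\alpha_{2L}^{-1}+7\alpha_{3C}^{-1}$, in which $\alpha_G$ and
$M_U$ cancel. The weights $5T_Y-12T_{2L}+7T_{3C}$ are
$(-\frac{21}2,\frac{15}2,\frac92,-\frac92,3)$ for the left-handed quark doublet,
$u^c$, $d^c$, the lepton doublet and $e^c$, and $-\frac92$ for each Higgs doublet.
Between $M_R$ and $M_U$, the gauge interactions contribute
$-\frac1\pi\sum_jC_j(f)I_j$ to $\ln Z_f$, where $C_j$ is the quadratic Casimir and
\begin{equation}
I_j=\int_{M_R}^{M_U}\alpha_j\,d\ln\mu=\frac{2\pi}{a_j}\ln\frac{\alpha_j(M_U)}{\alpha_j(M_R)} .
\end{equation}
Primes again refer to $G_{2213}$, with
$(a'_{BL},a'_{2L},a'_{3C})=(24,10,6)$. Subtracting the MSSM result gives the
two-loop gauge shift
\begin{equation}
\delta\alpha_{3C}^{-1}=\frac1{14\pi^2}\left[6I'_{3C}-\tfrac{27}2I'_{2L}-\tfrac32I'_{BL}
-6I_{3C}+\tfrac{81}2I_{2L}-\tfrac{42}5I_Y\right].
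\label{twoloop}
\end{equation}
Table~\ref{tab2} evaluates this formula. The shifts are smaller than the
experimental error $0.0009$ on $\alpha_s(M_Z)$ \cite{pdg}. Yukawa contributions
to $Z_f$ depend on the chosen couplings and are not included.

\begin{table}[h]
\caption{The one-loop unified coupling and the two-loop gauge shift,
Eq.~(\ref{twoloop}).}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lccc}
$M_R$ (GeV) & $10^{15}$ & $10^{13}$ & $10^{11}$\\ \hline
$\alpha_G^{-1}$ & 20.0 & 13.4 & 6.8\\
$\delta\alpha_{3C}^{-1}$ & 0.015 & 0.035 & 0.049\\
$\delta\alpha_s(M_Z)$ & $-0.0002$ & $-0.0005$ & $-0.0007$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{IV. Symmetry Breaking of $SO(10)\times U(1)\times Z_8\times Z_4$}

The fields are listed in Table~\ref{tab3}. There are three copies each of
$\Psi$, $\Psi'$ and $\overline\Psi{}'$. In Eq.~(\ref{W}), $W_0$ is invariant
under the full group. $W_1$ is invariant under $SO(10)\times U(1)\times Z_8$ and
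the $Z_2$ subgroup of $Z_4$. $W_2$ is an arbitrary renormalizable invariant of
$SO(10)\times Z_8$.

Each small coefficient is natural, since the symmetry increases when it vanishes.
Their relative order expresses the assumption of a single intermediate scale, and
involves no cancellation. It arises, for example, from spurions of a common size
$\ep$: one with $U(1)$ charge $0$ and $Z_4$ charge $2$, and the others with $U(1)$
charge $2$ modulo $4$. The latter can occur only in pairs, because every gauge
invariant has $U(1)$ charge divisible by $4$.

\begin{table}[h]
\caption{Superfields and their charges.}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Field & $SO(10)$ & $U(1)$ & $Z_8$ & $Z_4$\\ \hline
$S$;\ \ $N$ & ${\bf54}$;\ \ ${\bf1}$ & 0 & 0 & 0\\
$A_1$ & ${\bf45}$ & 0 & 4 & 0\\
$A_2$ & ${\bf45}$ & 0 & 4 & 2\\
$A_3$ & ${\bf45}$ & 0 & 0 & 2\\
$B_1$ & ${\bf45}$ & 0 & 0 & 1\\
$B_2$;\ \ $\xi_{1,2}$ & ${\bf45}$;\ \ ${\bf1}$ & 0 & 4 & 3\\
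$E$;\ \ $\chi$ & ${\bf45}$;\ \ ${\bf1}$ & 4 & 4 & 0\\
$\overline E$;\ \ $\overline\chi$ & ${\bf45}$;\ \ ${\bf1}$ & $-4$ & 4 & 0\\
$X_{1,2}$ & ${\bf1}$ & 4 & 0 & 0\\
$X_3$ & ${\bf1}$ & 4 & 0 & 1\\
$H_{1,2}$;\ \ $\Sb_1$;\ \ $\Sigma_2$ & ${\bf10}$;\ \ $\overline{\bf126}$;\ \ ${\bf126}$ & $-2$ & 2 & 0\\
$\Sigma_1$;\ \ $\Sb_2$ & ${\bf126}$;\ \ $\overline{\bf126}$ & $-2$ & 6 & 0\\
$\Psi$ & ${\bf16}$ & 1 & 7 & 0\\
$\Psi'$ & ${\bf16}$ & 1 & 3 & 0\\
$\overline\Psi{}'$ & $\overline{\bf16}$ & $-1$ & 5 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

We write adjoints as antisymmetric $10\times10$ matrices and $S$ as a symmetric
traceless matrix. A symbol $\cM$ stands for $m+nN+\kappa S$, with its own three
constants. The $\ell$'s are linear forms in $(\xi_1,\xi_2)$ or $(X_1,X_2)$, and
$p$ is a cubic polynomial. After some couplings are absorbed into the singlets,
the complete $W_0$ is the sum of
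\begin{align}
W_A&=\tfrac12\sum_{k=1}^3\Tr\cM_kA_k^2+\lambda_A\Tr A_3[A_1,A_2]
+\tfrac12(m_S+n_SN)\Tr S^2+\tfrac13\lambda_S\Tr S^3+p(N),\\
W_B&=\lambda_B\Tr A_1[B_1,B_2]+\xi_1\Tr A_1B_1+\ell_1(\xi)\Tr A_3B_2,\\
W_E&=\Tr\overline E\,\big[\cM_EE-\ell_2(X)A_1-X_3B_2\big]
+\overline\chi\,\big[(m_\chi+n_\chi N)\chi-X_3\,\ell_3(\xi)\big],\label{WE}\\
W_\Sigma&=X_1\Sb_1\Sigma_1+X_2\Sb_2\Sigma_2+\Sb_1(\eta_1E+\eta_1'\chi)\Sigma_2
+\Sb_2(\eta_2E+\eta_2'\chi)\Sigma_1,\\
W_H&=\lambda_HH_1^TEH_2+\tfrac12\chi\,\lambda_{ab}H_a^TH_b,\\
W_\Psi&=\Psi(y_aH_a+f\Sb_1)\Psi+\Psi'(y'_aH_a+f'\Sb_1)\Psi'+\Psi f''\Sb_2\Psi'
+\overline\Psi{}'\big[(m_\Psi+n_\Psi N)\Psi'+kA_1\Psi\big].\label{WPsi}
\end{align}
In $W_\Sigma$ and $W_\Psi$ the adjoints act as generators. The new terms in $W_1$
are those of $Z_4$ charge $2$,
\begin{equation}
W_1=\Tr\cM_{12}A_1A_2+\tfrac12\sum_{a=1}^2\Tr\cM_{Ba}B_a^2
+\tfrac12(m^\xi_{ab}+n^\xi_{ab}N)\xi_a\xi_b+\dots,
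\label{W1}
\end{equation}
where the dots stand for $\Tr A_2[B_1,B_2]$, $\xi_a\Tr A_2B_1$,
$X_{1,2}\Tr\overline EA_2$, $\Tr A_3[E,\overline E]$, $\chi\Tr\overline EA_3$,
$\overline\chi\,\Tr EA_3$, $\overline\Psi{}'A_2\Psi$ and
$\overline\Psi{}'A_3\Psi'$.

Let $Q=\frac32(B-L)$, which is ${\rm diag}(\tau_2,\tau_2,\tau_2,0,0)$ in the
vector representation. At $\ep=0$ we take
\begin{equation}
A_{1,2}=v_{1,2}\,Q,\qquad E=v_E\,Q,\qquad
S=v_S\,{\rm diag}(2\cdot{\bf1}_6,-3\cdot{\bf1}_4),
\label{vev}
\end{equation}
together with VEVs for $N$ and $X_{1,2,3}$. All other fields vanish. Each $\cM$
then has two eigenvalues, whose mean we call $\widetilde M$:
\begin{equation}
M^{(6)}=m+nN+2\kappa v_S,\qquad M^{(4)}=m+nN-3\kappa v_S .
\end{equation}
On this configuration $W_A=3\sum_{k=1}^2M_k^{(6)}v_k^2+U$, with
$U=30(m_S+n_SN)v_S^2-20\lambda_Sv_S^3+p(N)$. The F-terms are
\begin{equation}
M_1^{(6)}=M_2^{(6)}=0,\qquad
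3\sum_{k=1}^2n_kv_k^2=-\frac{\partial U}{\partial N},\qquad
6\sum_{k=1}^2\kappa_kv_k^2=-\frac{\partial U}{\partial v_S},\qquad
v_E=\frac{\ell_2(X)\,v_1}{M_E^{(6)}} .
\label{Fterms}
\end{equation}
For $n_1\kappa_2\ne n_2\kappa_1$ the first two equations determine $N$ and $v_S$,
and the next two determine $v_1^2$ and $v_2^2$. Conversely, any nonzero values of
$v_S,v_1,v_2$ and any $N$ are obtained for suitable $m_1,m_2,m_S$ and $p$, so the
VEVs are generic when the couplings are. All other F-terms vanish identically, and
{\it the three singlets $X_{1,2,3}$ are left undetermined}.

This flatness is enforced by the $U(1)$. In $W_0$ and $W_1$, a Higgs field of
positive charge must be accompanied by $\overline E$, by $\overline\chi$, or by two
of the fields $H,\Sigma,\Sb$. All of these vanish.

The VEVs (\ref{vev}) break $SO(10)$ to $G_{2213}$. The element
$D={\rm diag}(1,-1,1,-1,1,-1,1,1,1,-1)$ of $SO(10)$ exchanges $SU(2)_L$ with
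$SU(2)_R$ and reverses $Q$. The generator $g$ of $Z_8$ reverses the signs of $A_1$,
$A_2$ and $E$, and leaves $S$, $N$ and $X_{1,2,3}$ fixed. Hence
\begin{equation}
P=gD
\end{equation}
is an unbroken symmetry of the whole of $W$, and $g_L=g_R$ above $M_R$. No spinor
acquires a VEV at any stage, so matter parity remains an unbroken element of the
gauge group.

\section{V. Superheavy and Intermediate States from the Mass Matrices}

\subsection{A. Goldstone Bosons and Superheavy States}

We first set $\ep=0$. The brackets in Eq.~(\ref{WE}), antisymmetrized in the case
of $E$, can be used as coordinates in place of $E$ and $\chi$. They pair with
$\overline E$ and $\overline\chi$ and are superheavy. In these coordinates the mass
matrix is block diagonal, with one block for each of $W_A$, $W_B$, $W_E$,
$W_\Sigma$, $W_H$ and $W_\Psi$. We denote eigenvalues of $Q$ by $q$ and use
\begin{align}
{\bf45}&=(1,1,0,1)+(1,1,0,8)+(3,1,0,1)+(1,3,0,1)
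+\big[(1,1,\tfrac43,3)+(2,2,-\tfrac23,3)+{\rm c.c.}\big],\nonumber\\
{\bf54}&=(1,1,0,1)+(1,1,0,8)+(3,3,0,1)
+\big[(1,1,-\tfrac43,6)+(2,2,-\tfrac23,3)+{\rm c.c.}\big].
\end{align}

\noindent{\bf A.1. Colour triplets in $W_A$.}
For the components of $A_{1,2,3}$ with $q\ne0$ the mass matrix is
\begin{equation}
\begin{pmatrix}d_1&0&q\lambda_Av_2\\0&d_2&-q\lambda_Av_1\\
-q\lambda_Av_2&q\lambda_Av_1&d_3\end{pmatrix}.
\end{equation}
For $(1,1,\frac43,3)$ we have $d_k=M_k^{(6)}$, so $d_1=d_2=0$ and the rank is two.
The null vector $(v_1,v_2,0)$ is the Goldstone mode. For $(2,2,-\frac23,3)$ we have
$d_k=\widetilde M_k$, and the determinant
$d_1d_2d_3+\lambda_A^2(v_1^2d_1+v_2^2d_2)$ is generically nonzero. The full
$4\times4$ matrix, which includes $S$, thus has only the null vector required by
gauge invariance. These are the $6+24$ Goldstone modes of $SO(10)\to G_{2213}$.

\medskip\noindent{\bf A.2. Other components in $W_A$.}
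The weak triplets of $A_k$ have masses $M_k^{(4)}$, equal to $-5\kappa_kv_S$ for
$k=1,2$. The sextet and the $(3,3,0,1)$ of $S$ have masses
$m_S+n_SN+4\lambda_Sv_S$ and $m_S+n_SN-6\lambda_Sv_S$. The singlet and the octet of
$A_3$ have mass $M_3^{(6)}$. The Hessian in $(v_1,v_2,N,v_S)$ has a vanishing
$2\times2$ block, and its determinant is proportional to
$[v_1v_2(n_1\kappa_2-n_2\kappa_1)]^2$. All these states are superheavy.

For the remaining octets write $\delta A_k=Qo_k$ and $\delta S=o_S$. By
Eq.~(\ref{Fterms}), $o_1$ and $o_2$ have no diagonal mass, and
\begin{equation}
W_A\supset\Tr\!\left[o_S(\kappa_1v_1o_1+\kappa_2v_2o_2)
+\tfrac12(m_S+n_SN+4\lambda_Sv_S)\,o_S^2\right].
\end{equation}
Exactly one octet $O_0$ is massless, along
$(o_1,o_2)=(\kappa_2v_2,-\kappa_1v_1)\,O_0$.

\medskip\noindent{\bf A.3. The fields in $W_B$ and $W_H$.}
The commutator in $W_B$ gives the mass $q\lambda_Bv_1$ to the components of
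$B_{1,2}$, and $\xi_1$ pairs with the singlet of $B_1$. The massless fields are the
octets $O_{1,2}$, the triplets $\Omega_{aL}$ and $\Omega_{aR}$ with $a=1,2$, the
singlet $\zeta$ of $B_2$, and $\xi_2$. In $W_H$ the colour triplets have mass
$\lambda_Hv_E$, and two bi-doublets $\phi_{1,2}$ are massless.

\medskip\noindent{\bf A.4. The ${\bf126}$'s.}
For $X_2\ne0$ the pair $\Sigma_2,\Sb_2$ can be eliminated exactly, which leaves
\begin{equation}
W_\Sigma=\Sb_1\left[X_1-\frac{(\eta_1E+\eta_1'\chi)(\eta_2E+\eta_2'\chi)}{X_2}\right]\Sigma_1 .
\label{Sig}
\end{equation}
In the ${\bf126}$, $|q|$ takes the values $0,1,2,3$. Only $\Delta_R$ has $q=3$ and
only $\Delta_L$ has $q=-3$. Their common mass is
\begin{equation}
\rho=X_1-9\,\eta_1\eta_2\,v_E^2/X_2 .
\end{equation}
Since $v_E$ is linear in $X_{1,2}$, the condition $\rho=0$ is a quadratic equation
for $X_1/X_2$, generically with simple nonzero roots. It selects a surface among the
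flat directions and {\it imposes no relation on the couplings}. We use
$z=(X_2,X_3)$ as coordinates on this surface and $\rho$ as the transverse
coordinate. On the surface the other components have masses $X_1(1-q^2/9)\ne0$.

With the three families of Sec.~VI.B, the massless charged fields at $\rho=0$ are
exactly those listed in (ii). It remains to show that the vacuum lies at small
$\rho$ and that these fields acquire masses of order $M_R$.

\subsection{B. The Vacuum at the Intermediate Scale}

Set $M_U=1$. The flat directions persist exactly for $W_0+\ep W_1$. Indeed, the
Hessian in $(v_1,v_2,N,v_S)$ is invertible, so the term $\Tr\cM_{12}A_1A_2$ only
shifts these VEVs by $O(\ep)$. The F-term of $\overline E$ again fixes $v_E$. The
fields $B_a$ and $\xi_a$ occur in pairs in all $U(1)$-neutral monomials built from
neutral fields, so they remain zero. The $U(1)$ argument of Sec.~IV disposes of the
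other F-terms. We expand around this family, and define $\rho$ with the exact
$v_E$, including its dependence on $\zeta$.

In unitary gauge the superheavy fields have an invertible Hessian. Solving their
F-terms gives a holomorphic $W_{\rm eff}$, invariant under $G_{2213}\times P$. It
depends on $\ep$, on $z$, and on the other light fields, which we call $\varphi$.
Give $\ep$ and $\varphi$ weight one. By the previous paragraph, only $W_2$ can
produce a potential for $z$ or a term linear in $\varphi$. Therefore
\begin{equation}
W_{\rm eff}={\rm const}+\ep^2w(z)+W^{(3)}+(\hbox{terms of weight}\ge4).
\end{equation}
Here $w$ is $W_2$ evaluated on the flat directions. It is an arbitrary cubic
polynomial in $X_{1,2,3}$, and hence an arbitrary cubic polynomial in $z$ at
$\rho=0$. Generically it has a nondegenerate critical point $z_0$ with
$X_2X_3\ne0$ and $\partial_\rho w\ne0$.

The cubic couplings in $W^{(3)}$ are those of $W_0$ restricted to the massless
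directions. By Eq.~(\ref{WE}), the weak-triplet part of $E$ is
$X_3\Omega_2/M_E^{(4)}$, and $\chi$ is proportional to $X_3\xi_2$. We insert these
in Eq.~(\ref{Sig}) and in $W_H$. Omitting the families and terms independent of
$\varphi$,
\begin{align}
W^{(3)}={}&\Db_R\big(\rho+\gamma\xi_2+\eta\,\vec\Omega_{2R}\!\cdot\!\vec T\big)\Delta_R
+\Db_L\big(\rho-\gamma\xi_2-\eta\,\vec\Omega_{2L}\!\cdot\!\vec T\big)\Delta_L-v_R^2\,\rho
\nonumber\\
&+\tfrac12\sum_{a=1}^2\mu_a\big(\vec\Omega_{aL}^{\,2}+\vec\Omega_{aR}^{\,2}\big)
+\tfrac12\mu_\xi\xi_2^2+\tfrac12\mu_\zeta\zeta^2-\tau\zeta
+\tfrac12\sum_{k=0}^2\mu'_k\Tr O_k^2+\lambda_O\Tr O_0[O_1,O_2]\nonumber\\
&+\eta_H\,\phi_1\big(\vec\Omega_{2L}\!\cdot\!\vec T_L+\vec\Omega_{2R}\!\cdot\!\vec T_R\big)\phi_2
+\tfrac12\xi_2\,\gamma_{ab}\,\phi_a\phi_b .
\label{W3}
\end{align}
The opposite signs in the first line come from $q=\pm3$. Up to nonzero numerical
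factors,
\begin{equation}
\eta\sim\frac{\eta_1\eta_2v_EX_3}{X_2M_E^{(4)}},\qquad
\eta_H\sim\frac{\lambda_HX_3}{M_E^{(4)}},\qquad
\gamma\sim\frac{(\eta_1\eta_2'+\eta_2\eta_1')v_E}{X_2}\,\frac{\partial\chi}{\partial\xi_2},\qquad
\gamma_{ab}\sim\lambda_{ab}\,\frac{\partial\chi}{\partial\xi_2}.
\end{equation}
The tadpoles $v_R^2=-\ep^2\partial_\rho w$ and $\tau$ are of order $\ep^2$. The masses
of the $B$ and $\xi$ fields are read from Eq.~(\ref{W1}):
\begin{equation}
\mu_a\sim\ep M_{Ba}^{(4)},\qquad \mu'_a\sim\ep M_{Ba}^{(6)}\quad(a=1,2),\qquad
\mu_\zeta\sim\ep M_{B2}^{(6)},\qquad \mu_\xi=\ep\,(m^\xi_{22}+n^\xi_{22}N).
\end{equation}
For $O_0$ the shift of the VEVs must be included. The corrected F-terms give
$M_1^{(6)}v_1=-\ep M_{12}^{(6)}v_2$ and $M_2^{(6)}v_2=-\ep M_{12}^{(6)}v_1$. The terms
quadratic in $o_{1,2}$ then combine into
$-\ep M_{12}^{(6)}\Tr(v_2o_1-v_1o_2)^2/(2v_1v_2)$. On the massless direction this gives
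\begin{equation}
\mu'_0=-\ep\,M_{12}^{(6)}\,\frac{(\kappa_1v_1^2+\kappa_2v_2^2)^2}{v_1v_2}.
\end{equation}
All these coefficients are generically nonzero.

Let $\sigma,\overline\sigma$ be the neutral components of $\Delta_R,\Db_R$, and let
$\omega_a$ be that of $\Omega_{aR}$. The component $\sigma$ has $T_{3R}=-1$. On the
$G_{213}$ singlets, with $u=\sigma\overline\sigma$,
\begin{equation}
W^{(3)}=u\,(\rho+\gamma\xi_2-\eta\omega_2)-v_R^2\rho
+\tfrac12\big(\mu_1\omega_1^2+\mu_2\omega_2^2+\mu_\xi\xi_2^2+\mu_\zeta\zeta^2\big)-\tau\zeta .
\end{equation}
Its critical point is
\begin{equation}
u=v_R^2,\quad\omega_1=0,\quad\omega_2=\frac{\eta v_R^2}{\mu_2},\quad
\xi_2=-\frac{\gamma v_R^2}{\mu_\xi},\quad\zeta=\frac{\tau}{\mu_\zeta},\quad
\rho=\eta\omega_2-\gamma\xi_2 .
\label{vac}
\end{equation}
Thus $\sigma$, $\omega_2$, $\xi_2$ and $\rho$ are all of order $\ep$. The cancellation
in $\rho$, which had to be imposed by hand in Refs.~\cite{sato,parida}, is here the
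F-term of $\sigma$.

This solution extends to the full theory. Put $\varphi=\ep\hat\varphi$ and
$W^{(3)}=\ep^3\widehat W(\hat\varphi,z)$. The exact F-terms become
\begin{equation}
\partial_zw+O(\ep)=0,\qquad\partial_{\hat\varphi}\widehat W+O(\ep)=0,
\end{equation}
and they are holomorphic at $\ep=0$. Their Jacobian at $\ep=0$ is block triangular.
One block is the Hessian of $w$ at $z_0$. The other is the Hessian in
$(u,\rho,\omega_1,\omega_2,\xi_2,\zeta)$, with determinant proportional to
$\mu_1\mu_2\mu_\xi\mu_\zeta\ne0$. The implicit function theorem gives an exact
solution for all small $\ep$. The F-terms of non-singlets vanish by gauge invariance,
and those of the sneutrinos by matter parity.

The adjoint VEVs lie in the Cartan subalgebra and $S$ is diagonal, so they do not
contribute to the D-terms. The contribution of the ${\bf126}$'s is cancelled by a
complexified $B-L$ transformation, which rescales $\sigma/\overline\sigma$. This
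proves (i).

\subsection{C. Masses of the Intermediate States}

At the point (\ref{vac}), Eq.~(\ref{W3}) gives
\begin{equation}
m(\Delta_R^{\pm\pm})=\frac{2\eta^2v_R^2}{\mu_2},\qquad
m(\Delta_L)=v_R^2\left(\frac{\eta^2}{\mu_2}+\frac{2\gamma^2}{\mu_\xi}\right),\qquad
m(\Omega_{aL})=\mu_a,\qquad m(O_k)=\mu'_k .
\end{equation}
The charged components of $\Omega_{1R}$ have mass $\mu_1$. Those of $\Omega_{2R}$ mix
with the singly charged components of $\Delta_R$ and $\Db_R$ through
\begin{equation}
\begin{pmatrix}\eta\omega_2&\eta\sigma\\ \eta\overline\sigma&\mu_2\end{pmatrix}.
\end{equation}
This matrix has rank one. Its null vectors are absorbed by $W_R^\pm$, which acquires
a mass of order $\ep$. The weak doublets have the mass matrix
\begin{equation}
(M_\phi)_{ab}=\xi_2\gamma_{ab}+\tfrac12\eta_H\omega_2\,\varepsilon_{ab},
\label{Mphi}
\end{equation}
where $\varepsilon_{ab}$ is antisymmetric.

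In every charged sector the mass matrix of order $\ep$ already has the largest rank
that gauge invariance allows. Terms of higher weight change it by $O(\ep^2)$, and the
kinetic matrices have finite nonsingular limits. Every mass is therefore
$c\,\ep[1+O(\ep)]$ with $c\ne0$, which proves (ii) and (iii). The only additional
states below $M_R$ are the two gauge singlets $z$, with masses of order $M_R^2/M_U$.

The masses $\mu_1$ and $\mu'_1$ are independent and appear in no other mass. They
change the constants $\delta_i$ of Eq.~(\ref{oneloop}) along $(6/5,2,0)$ and $(0,0,3)$
respectively. Both differences of the $\delta_i$ can therefore be matched to the
measured couplings, with logarithmic sensitivity and with the same choice for every
$\ep$ at one loop.

\section{VI. Fermion Masses and Mixings}

\subsection{A. The Light Weak Doublets}

The ${\bf10}$'s do not mix with the ${\bf126}$'s, because the model has no
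${\bf210}$. The MSSM doublets are obtained by choosing $\lambda_{11}$ so that
$\det M_\phi$, including its higher-order corrections, vanishes up to the weak scale.
This adjustment does not affect the vacuum. It is also needed in
Refs.~\cite{sato,parida}, and it is the only mass tuning in the present model. The
second doublet pair stays at $M_R$, because the antisymmetric part of $M_\phi$ is
nonzero.

Let $u_a$ and $d_a$ be the components of $H^u$ and $H^d$ in $\phi_a$. They are the
left and right null vectors of $M_\phi$, and they are linearly independent. Indeed, a
common null vector would be annihilated by
$M_\phi-M_\phi^T=\eta_H\omega_2\,\varepsilon$, which is invertible. The up and down
Yukawa matrices are therefore not forced to be proportional.

\subsection{B. Quark and Lepton Mass Matrices}

Quarks and leptons are distinguished by their mixing with the vector-like families,
as in Ref.~\cite{adhrs}. In Eq.~(\ref{WPsi}), $\overline\Psi{}'$ imposes
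$\Psi'=-qK\Psi$, with $K=v_1(m_\Psi+n_\Psi N)^{-1}k$. Three families remain light,
with $q=\pm\frac12$ for quarks and $q=\mp\frac32$ for leptons. Their couplings to
$\phi_a$ are, at leading order in $\ep$,
\begin{equation}
h_a^{\rm q}=y_a-\tfrac14K^Ty'_aK,\qquad h_a^{\ell}=y_a-\tfrac94K^Ty'_aK .
\end{equation}
For invertible $K$ these relations can be solved,
\begin{equation}
y_a=\tfrac18\big(9h_a^{\rm q}-h_a^\ell\big),\qquad
K^Ty'_aK=\tfrac12\big(h_a^{\rm q}-h_a^\ell\big).
\label{inv}
\end{equation}
We take $K$ proportional to the unit matrix, so that canonical normalization only
rescales $h^{\rm q}$ and $h^\ell$. The MSSM Yukawa matrices are then
\begin{equation}
Y_u=u_ah_a^{\rm q},\qquad Y_d=d_ah_a^{\rm q},\qquad
Y_\nu=u_ah_a^\ell,\qquad Y_e=d_ah_a^\ell .
\label{yuk}
\end{equation}
Since $u_a$ and $d_a$ are independent, these are four arbitrary complex symmetric
matrices. The right-handed Majorana matrix is also arbitrary, because $f$ enters it
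additively.

An explicit solution follows. In terms of the running masses and mixings at $M_R$,
choose $M_d$ and $M_e$ diagonal, and
\begin{equation}
M_u=V_{CKM}^T\,\widehat M_u\,V_{CKM},\qquad M_N=M_0\,{\bf1},\qquad
M_\nu^D=\big(-M_0\,m_\nu\big)^{1/2}.
\end{equation}
Here $m_\nu$ is any invertible light-neutrino mass matrix. Its square root can be
taken to be a polynomial in $m_\nu$, and is then symmetric. The type I see-saw gives
$-M_\nu^DM_N^{-1}M_\nu^D=m_\nu$, and Eqs.~(\ref{inv}) and (\ref{yuk}) return the
GUT-scale couplings. A Majorana coupling of order one corresponds to $M_0\sim M_R$.
For $M_0=10^{13}$ GeV the Dirac neutrino masses are of order $20$ GeV.

The measured $\theta_{13}\simeq8.5^\circ$ \cite{pdg}, which excludes the range
$3^\circ$--$5^\circ$ found in Ref.~\cite{parida}, is thus accommodated for any $M_R$.
This establishes consistency with the data. It is not a prediction, and the model does
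not explain the flavour hierarchies.

\section{VII. Summary and Conclusion}

We have shown that a sliding left-right scale with $g_L=g_R$ and automatic R-parity
can occur in renormalizable supersymmetric $SO(10)$ for an open dense set of
couplings. Of the three spectra with the minimal shift $\Delta a=9$, the one used with
$S_4$ in Ref.~\cite{parida} fails because of its light doubly charged fields. The
spectrum with two bi-doublets, two pairs of $B-L=0$ triplets and three octets follows
instead from an Abelian symmetry. The $B-L=2$ triplets and one octet are light because
of F-term conditions. The other multiplets are light because they commute with $B-L$.
All of them acquire masses proportional to a single small parameter. The five
intermediate-scale tunings of Ref.~\cite{parida} are removed, and no family symmetry is
needed.

Several limitations remain. The Higgs doublet mass is still tuned, and the selected
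vacuum is one of several supersymmetric vacua. The $Z_8$ is anomalous, so $P$ is exact
only in perturbation theory. Soft supersymmetry breaking shifts the F-terms of the
singlets by about $m_{3/2}M_U$, as for any sliding singlet \cite{ps}. The analysis
therefore requires $M_R^2\gg m_{3/2}M_U$, or $M_R\gg5\times10^9$ GeV for TeV-scale
soft terms. Renormalizability is an assumption, since an operator such as
$\Tr A_1A_2\,\Tr B_1^2/M_{Pl}$ would act like $W_1$ with $\ep\sim M_U/M_{Pl}$. The Higgs
sector has total Dynkin index $210$, compared with $308$ in the full model of
Ref.~\cite{parida}, so neither theory stays perturbative far above $M_U$. We have not
analysed dimension-five proton decay.

It would be of interest to combine this Higgs sector with a predictive family symmetry,
and to see whether the remaining spectrum, with four bi-doublets, also allows the
doublet tuning to be removed.

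\end{document}
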